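\documentclass[reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{\,{\rm e}^{#1}\,}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbX}{{\mathbb X}}
\newcommand{\caC}{{\mathcal C}}
\newcommand{\caX}{{\mathcal X}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Abstract cluster expansion without trees]{Abstract cluster expansion for stable interactions: a proof without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Poghosyan and Ueltschi on the convergence of cluster expansions with stable complex interactions. Both of their criteria follow from one induction, which rests on the binomial formula and involves no trees.

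\vspace{1mm}
\noindent
{\it 2020 Math.\ Subj.\ Class.:} 82B05, 82B20, 82B21
\end{abstract}

\maketitle

\section{Introduction}

Cluster expansions go back to Mayer's theory of imperfect gases. They give the logarithm of a partition function as a series indexed by connected graphs. For particles with stable interactions, convergence was established in the 1960's by Penrose and Ruelle \cite{Pen1,Rue}. A parallel theory was built for polymers \cite{GK}, where Koteck\'y and Preiss found a convenient criterion \cite{KP}. This criterion was carried over to general measure spaces, by Ueltschi for repulsive interactions \cite{Uel1} and by Poghosyan and Ueltschi for stable ones \cite{PU}.

The main theorem of \cite{PU} offers two sufficient conditions, each with its own bound of connected graphs by trees. One bound comes from Ruelle's algebraic method, the other from the tree identity of \cite{BrF} and an argument of Procacci \cite{Pro}. For real potentials the first condition can also be reached through the Kirkwood--Salsburg equations \cite{JK}, but that argument doubles the stability constant and does not give the second condition.

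Procacci and Yuhjtman \cite{PY} found a tree bound that improves on both, using the resummation of Penrose \cite{Pen2}. Ueltschi \cite{Uel2} streamlined the argument and extended it to complex interactions. This gives the simplest proof of the theorem that we know of, and its convergence part has four steps. One shows that Kruskal's algorithm partitions the connected graphs into intervals indexed by trees; one sums over each interval; one compares the remaining energy with that of the components of the forest of attractive edges; and one sums over labelled trees by induction, as in \cite[Section 7]{PU}.

Our purpose is to dispense with the first three steps. We run an induction directly on the series to be estimated, with the root of the cluster replaced by an arbitrary external field. The field is switched off in two moves, first where it is attractive and then where it is repulsive. Besides the induction, we only need the binomial formula and an elementary inequality for two complex numbers. There is no tree identity, ordering of edges, selection rule or interpolation, and hard cores need no separate treatment.

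Several ingredients are borrowed. The weight $w$ below, and the idea that attractive bonds should be dealt with first, are from \cite{PY}. The complex form of $w$ is in \cite{Uel2}, where the extension is credited to a suggestion of Hanke. The criterion that we obtain is therefore known, and our contribution is the proof. The functions $\Phi_f$ belong to Ruelle's algebraic method \cite{Rue}, and the case $g=1$ of Lemma \ref{lem binomial} is a form of the Mayer--Montroll equations \cite{MM}. Induction on the order of truncation is used in \cite{Uel1,PU}. Recursions over modified activities appear in \cite{MP} for repulsive potentials and in \cite{He} for locally stable ones. What seems to be new is to let each field carry its own stability constant, and to remove the field in two moves.

Section \ref{sec clexp} states the theorem and checks that it contains Theorem 2.1 of \cite{PU}. Section \ref{sec gas} illustrates it with the classical gas. The main estimate is the object of Section \ref{sec field}, and the theorem is deduced in Section \ref{sec proof}. The proof uses no result from the works cited above.

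\section{Cluster expansions}
\label{sec clexp}

Let $\mu$ be a complex measure on $(\bbX,\caX)$ and $|\mu|$ its total variation. The interaction $u$ is a symmetric measurable complex function on $\bbX\times\bbX$, whose real part may be $+\infty$, and we put $\zeta = \e{-u}-1$. For a finite sequence $Y=(y_1,\dots,y_n)$ in $\bbX$, let
\begin{equation}
\Psi(Y) = \prod_{1\leq i<j\leq n} \bigl(1+\zeta(y_i,y_j)\bigr), \qquad
\varphi(Y) = \frac1{n!} \sum_{G\in\caC_n} \prod_{\{i,j\}\in G} \zeta(y_i,y_j).
\end{equation}
Here $\caC_n$ is the set of connected graphs on $\{1,\dots,n\}$, and $\varphi$ is defined for $n\geq1$. Empty products are equal to 1. The partition function is
\begin{equation}
Z = \sum_{n\geq0} \frac1{n!} \int_{\bbX^n} \Psi \,\dd\mu^{\otimes n}.
\end{equation}
The words ``for almost all $Y$'' mean: for every $n\geq0$ and $|\mu|^{\otimes n}$-almost all $Y\in\bbX^n$.

The hypotheses involve two measurable functions $a,b:\bbX\to[0,\infty)$. We write $a(Y)=\sum_i a(y_i)$ and $b(Y)=\sum_i b(y_i)$. The first hypothesis is stability.

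\begin{assumption}
\label{ass stab}
For almost all $Y$, we have $|\Psi(Y)| \leq \e{b(Y)}$.
\end{assumption}

The second one measures the interaction by means of the weight
\begin{equation}
w(s) = \frac{|s-1|}{\max(1,|s|)}, \qquad s\in\bbC.
\end{equation}

\begin{assumption}
\label{ass small}
For almost all $x\in\bbX$,
\[
\int \dd|\mu|(y)\, w\bigl(1+\zeta(x,y)\bigr) \e{a(y)+b(y)} \leq a(x).
\]
\end{assumption}

\begin{theorem}[Cluster expansions]
\label{thm clexp}
Under Assumptions \ref{ass stab} and \ref{ass small}, we have for almost all $x_1\in\bbX$,
\begin{equation}
\label{the bound}
\sum_{n\geq2} n \int\dd|\mu|(x_2)\dots\int\dd|\mu|(x_n)\, |\varphi(x_1,\dots,x_n)| \leq \bigl(\e{a(x_1)}-1\bigr) \e{b(x_1)}.
\end{equation}
If moreover $\int \e{a+b}\dd|\mu|<\infty$, then $\sum_{n\geq1}\int|\varphi|\,\dd|\mu|^{\otimes n}<\infty$ and
\begin{equation}
\label{clexp}
Z = \exp\Bigl\{ \sum_{n\geq1} \int_{\bbX^n} \varphi\,\dd\mu^{\otimes n} \Bigr\}.
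\end{equation}
\end{theorem}

Let us compare with Theorem 2.1 of \cite{PU}. Its hypotheses are Assumption \ref{ass stab}, the finiteness of $\int\e{a+2b}\dd|\mu|$, and one of the following two conditions for almost all $x$:
\begin{align}
\label{first condition}
\int\dd|\mu|(y)\,|\zeta(x,y)|\e{a(y)+2b(y)} &\leq a(x), \\
\label{second condition}
\int\dd|\mu|(y)\,|\overline u(x,y)|\e{a(y)+b(y)} &\leq a(x).
\end{align}
Here $\overline u=1$ where $\Re u=\infty$, and $\overline u=u$ elsewhere. Its conclusions are the ones above, except that $\e{b(x_1)}$ is weakened to $\e{2b(x_1)}$ under \eqref{first condition}.

Clearly $w(1+\zeta)\leq|\zeta|$. We also have $w(1+\zeta)\leq|\overline u|$, because $w(0)=1$ and because, for finite $u$,
\[
|\e{-u}-1| = \Bigl| u\int_0^1\e{-tu}\dd t \Bigr| \leq |u| \max\bigl(1,|\e{-u}|\bigr).
\]
Since $b\geq0$, each of \eqref{first condition} and \eqref{second condition} implies Assumption \ref{ass small}. Thus Theorem \ref{thm clexp} contains both cases of the theorem of \cite{PU}.

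\section{Classical gas}
\label{sec gas}

Take for $\bbX$ a bounded open subset of $\bbR^d$, with $\dd\mu(x)=z\,\dd x$ and $u(x,y)=\beta U(x-y)$, where $\beta>0$. Suppose that $U:\bbR^d\to\bbR\cup\{\infty\}$ is even, measurable, and stable with constant $B$, so that Assumption \ref{ass stab} holds with $b\equiv\beta B$. In this case $w(1+\zeta)=1-\e{-\beta|U|}$. Choosing $a\equiv1$, we find that the expansion converges in every such domain as soon as
\begin{equation}
|z| \e{\beta B+1} \int_{\bbR^d} \bigl(1-\e{-\beta|U(y)|}\bigr)\,\dd y \leq 1.
\end{equation}
This is the radius of convergence obtained in \cite{PY}.

\section{Field estimate}
\label{sec field}

Assumptions \ref{ass stab} and \ref{ass small} are in force throughout this section. A {\it field} is a measurable function $f:\bbX\to\bbC$, to be thought of as the Boltzmann factor of an external potential. We write $f^Y=\prod_i f(y_i)$. A sum over $K\subset Y$ runs over the $2^{|Y|}$ subsequences of $Y$, where $|Y|$ is the length, and $Y\setminus K$ is the complementary subsequence. The field created by $K$ is
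\[
\psi_K(y) = \prod_{x\in K}\bigl(1+\zeta(x,y)\bigr).
\]
For the concatenation $(K,L)$ of two sequences, we have
\begin{equation}
\label{factor}
\Psi(K,L) = \Psi(K)\,(\psi_K)^L\,\Psi(L).
\end{equation}

For nonnegative measurable $H$, put $\int H(Y)\,\dd Y = \sum_{n\geq0}\frac1{n!}\int H\,\dd|\mu|^{\otimes n}$. The exponential series and the identity $\frac1{n!}\binom nk=\frac1{k!\,(n-k)!}$ give the two rules
\begin{equation}
\label{rules}
\int h^Y\dd Y = \exp\int h\,\dd|\mu|, \qquad
\int\sum_{K\subset Y}H(K,Y\setminus K)\,\dd Y = \iint H(K,L)\,\dd K\,\dd L,
\end{equation}
for nonnegative integrands.

Given a field $f$, define $\Phi_f$ by requiring that, for all $Y$,
\begin{equation}
\label{def Phi}
f^Y\Psi(Y) = \sum_{J\subset Y}\Phi_f(J)\,\Psi(Y\setminus J).
\end{equation}
As $\Psi(\emptyset)=1$, this determines $\Phi_f(Y)$ uniquely, by recursion on $|Y|$, as a polynomial in the values of $f$ and $\zeta$. In particular, all integrands below are measurable. We have $\Phi_f(\emptyset)=1$, and $\Phi_1(Y)=0$ for $Y\neq\emptyset$. Formally, the $\Phi_f(Y)$ are the coefficients of the ratio of the partition functions with and without the field.

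We say that $f$ is {\it $m$-stable} if
\begin{equation}
|f^Y\Psi(Y)| \leq m\e{b(Y)} \quad\text{for almost all } Y.
\end{equation}
The case $Y=\emptyset$ forces $m\geq1$. The {\it size} of $f$ is
\begin{equation}
A(f) = \int w\bigl(f(y)\bigr)\e{a(y)+b(y)}\dd|\mu|(y).
\end{equation}
In these terms, our two assumptions say that the field $1$ is $1$-stable, and that $A(\psi_x)\leq a(x)$ for almost all $x$.

\begin{proposition}
\label{prop field}
Every $m$-stable field $f$ satisfies
\[
\int|\Phi_f(Y)|\,\dd Y \leq 1+m\bigl(\e{A(f)}-1\bigr).
\]
\end{proposition}

We need two lemmas. The first one is the binomial formula for $f=(f-g)+g$.

\begin{lemma}
\label{lem binomial}
For any two fields $f$ and $g$,
\[
\Phi_f(Y) = \sum_{K\subset Y}(f-g)^K\,\Psi(K)\,\Phi_{g\psi_K}(Y\setminus K).
\]
\end{lemma}

\begin{proof}
It is enough to check that the right side solves \eqref{def Phi}. Substitute it for $\Phi_f$ in the sum over $J$, and sum over $J\setminus K$ with $K$ fixed. By \eqref{def Phi} for the field $g\psi_K$, and then by \eqref{factor}, the result is
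\[
\begin{split}
\sum_{K\subset Y}(f-g)^K\,\Psi(K)\,(g\psi_K)^{Y\setminus K}\,\Psi(Y\setminus K)
&= \Psi(Y)\sum_{K\subset Y}(f-g)^K g^{Y\setminus K} \\
&= \Psi(Y)\,f^Y. \qedhere
\end{split}
\]
\end{proof}

The second one is the triangle inequality for the familiar relative distance on $\bbC$.

\begin{lemma}
\label{lem subadditive}
We have $w(st)\leq w(s)+w(t)$. Consequently $A(g\psi_K)\leq A(g)+a(K)$ for every field $g$ and almost all $K$.
\end{lemma}

\begin{proof}
We may suppose that $|s|\leq|t|$, and then $|s|\leq\max(1,|st|)$. From $st-1=(s-1)+s(t-1)$ we get
\[
|st-1| \leq w(s)\max(1,|s|)+w(t)\max(|s|,|st|) \leq \bigl(w(s)+w(t)\bigr)\max(1,|st|).
\]
Hence $A(g\psi_K)\leq A(g)+\sum_{x\in K}A(\psi_x)$, and Assumption \ref{ass small} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop field}]
Let $R_N(f)=\int_{|Y|\leq N}|\Phi_f(Y)|\,\dd Y$. It suffices to prove the bound for each $R_N(f)$. We do so by induction on $N$, for all $f$ and $m$ at once. The case $N=0$ is clear, since $R_0(f)=1$. Let $N\geq1$ and assume the bound for $N-1$. Because $m\geq1$, it implies that $R_{N-1}(f)\leq m\e{A(f)}$ for every $m$-stable $f$.

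{\it Comparison of two fields.} We claim that if $p=\max(|f|,|g|)$ is $m$-stable and $A(g)<\infty$, then
\begin{equation}
\label{comparison}
R_N(f) \leq R_N(g)+m\e{A(g)}\bigl(\e{D}-1\bigr), \qquad
D=\int_{\{p>0\}}\frac{|f-g|}p\e{a+b}\dd|\mu|.
\end{equation}
Indeed, Lemma \ref{lem binomial} and the second rule in \eqref{rules} give
\[
R_N(f) \leq R_N(g)+\int_{K\neq\emptyset}\bigl|(f-g)^K\Psi(K)\bigr|\,R_{N-1}(g\psi_K)\,\dd K.
\]
Only those $K$ with $p^K\Psi(K)\neq0$ contribute. By \eqref{factor}, the bound $|g|\leq p$, and Fubini's theorem, almost every such $K$ satisfies
\[
p^K|\Psi(K)|\cdot\bigl|(g\psi_K)^L\Psi(L)\bigr| \leq p^Kp^L|\Psi(K,L)| \leq m\e{b(K)+b(L)}
\]
for almost all $L$. In other words, $g\psi_K$ is stable with constant $m\e{b(K)}/(p^K|\Psi(K)|)$. The induction hypothesis and Lemma \ref{lem subadditive} then bound the integrand by
\[
m\e{A(g)}\Bigl(\frac{|f-g|}p\e{a+b}\Bigr)^K,
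\]
and the first rule in \eqref{rules} yields \eqref{comparison}.

{\it Removal of the field.} Now let $f$ be $m$-stable. We may suppose that $A(f)<\infty$. Let $g$ be its repulsive part:
\[
g(y)=\begin{cases} f(y) & \text{if } |f(y)|\leq1, \\ 1 & \text{if } |f(y)|>1. \end{cases}
\]
We use \eqref{comparison} twice. For the pair $(f,g)$, the field $p=|f|$ is $m$-stable and $D=A(f)-A(g)$. For the pair $(g,1)$, the field $p=1$ is $1$-stable and $D=A(g)$. Since $R_N(1)=1$ and $A(1)=0$, we obtain
\[
R_N(f) \leq R_N(g)+m\bigl(\e{A(f)}-\e{A(g)}\bigr), \qquad R_N(g) \leq 1+\bigl(\e{A(g)}-1\bigr).
\]
As $m\geq1$, these combine to $R_N(f)\leq1+m(\e{A(f)}-1)$, which closes the induction.
\end{proof}

The intermediate field $g$ is the point of the argument. Comparing $f$ with $1$ in a single move would require $\max(1,|f|)$ to be $m$-stable. This may fail, because that field keeps the attraction of $f$ and discards the repulsion that balances it.

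\section{Proof of the theorem}
\label{sec proof}

\begin{proof}[Proof of Theorem \ref{thm clexp}]
Multiplying out $\Psi(x,Y)$ gives a sum over all graphs. Sorting them according to the connected component of the first vertex, we get
\begin{equation}
\label{component}
\Psi(x,Y) = \sum_{J\subset Y}(|J|+1)!\,\varphi(x,J)\,\Psi(Y\setminus J).
\end{equation}
The left side is $(\psi_x)^Y\Psi(Y)$, so \eqref{def Phi} shows that $\Phi_{\psi_x}(J)=(|J|+1)!\,\varphi(x,J)$. The left side of \eqref{the bound} is therefore $\int|\Phi_{\psi_{x_1}}(Y)|\,\dd Y-1$. For almost all $x_1$, the field $\psi_{x_1}$ is $\e{b(x_1)}$-stable by Assumption \ref{ass stab}, and its size is at most $a(x_1)$ by Assumption \ref{ass small}. Thus \eqref{the bound} follows from Proposition \ref{prop field}.

The remaining step is the usual exponential formula. Suppose that $\int\e{a+b}\dd|\mu|<\infty$. Adding the term $n=1$ to \eqref{the bound} and integrating over $x_1$, we find
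\[
\sum_{n\geq1}n\int|\varphi|\,\dd|\mu|^{\otimes n} \leq \int\e{a+b}\dd|\mu| < \infty.
\]
Let $c_n=\int\varphi\,\dd\mu^{\otimes n}$ and $Z_n=\frac1{n!}\int\Psi\,\dd\mu^{\otimes n}$. Stability gives $|Z_n|\leq\frac1{n!}(\int\e{b}\dd|\mu|)^n$. Hence $c(t)=\sum_{n\geq1}c_nt^n$ and $Z(t)=\sum_{n\geq0}Z_nt^n$ converge absolutely on $[0,1]$, and so do their derivatives. Integrating \eqref{component} over $\bbX^n$ and dividing by $(n-1)!$, we get
\[
nZ_n=\sum_{j=1}^n j\,c_j\,Z_{n-j},
\]
that is, $Z'(t)=c'(t)Z(t)$. Since $Z(0)=1$ and $c(0)=0$, it follows that $Z(1)=\e{c(1)}$, which is \eqref{clexp}.
\end{proof}

\end{document}
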